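# Boundedness of 𝕋-singularities via normalized volume, uniformly in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhuang proved that K-semistable singularities of a fixed dimension are bounded by their normalized volume. We show that for torus actions of complexity at most one the dimension need not be fixed. If the volume density is at least $\epsilon$, such a singularity is a quotient of $Z\times\mathbb A^m$ by a group of order at most $1/\epsilon$, where $Z$ lies in a bounded family independent of the dimension. Hence the volume densities of klt singularities of complexity at most one, over all dimensions, accumulate only at zero. In arbitrary complexity we prove a weaker statement: the smooth locus contains an orbit whose dimension is explicitly bounded by the complexity and the density.

## 1. Introduction

The normalized volume of Li [Li18] measures how singular a klt singularity is. To compare different dimensions, one uses the *volume density*
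$$\theta(X,\Delta;x):=\widehat{\operatorname{vol}}(X,\Delta;x)/n^n\in(0,1],\qquad n=\dim X.$$
For the cone over a Sasaki–Einstein manifold, it is the ratio of the volume of that manifold to the volume of the round sphere.

It was conjectured that in each dimension a lower bound on $\theta$ bounds K-semistable singularities (see [HLQ23]). Moraga and Süß [MS21] treated the toric case. Liu, Moraga and Süß [LMS22] treated complexity one, hypersurfaces and threefolds, and the threefold case is also due to Zhuang [Zhu23]. Xu and Zhuang [XZ24] then proved the conjecture for finite coefficient sets; see [HLQ24] for more general coefficients.

All these results fix the dimension, although the density makes sense across dimensions. Only the top of the range is understood uniformly: by the ODP gap theorem [OAI26], a singular point without boundary has $\theta<2/e$. We propose that what has to be fixed is the *complexity* $\dim X-\dim\mathbb T$ of a torus action.

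**Conjecture 1.** *Let $c\in\mathbb N$ and $\epsilon,\eta>0$. There is a constant $d(c,\epsilon,\eta)$ with the following property. Let $(X,\Delta;x)$ be a K-semistable singularity, of any dimension, with complexity at most $c$, density at least $\epsilon$, and nonzero coefficients of $\Delta$ at least $\eta$. Then*
$$(X,\Delta)\cong\big((Z,\Delta_Z)\times\mathbb A^m\big)/G,$$
*where $(Z,\Delta_Z)$ is a K-semistable singularity of dimension at most $d(c,\epsilon,\eta)$, and $G$ is a group of order at most $1/\epsilon$ acting freely in codimension one.*

Our main result settles the toric and complexity one cases.

**Theorem 1.** *Conjecture 1 holds for $c\le1$, with $G$ abelian. If the coefficients of $\Delta$ lie in a fixed finite set $I\subset[0,1)\cap\mathbb Q$, then the pairs $(Z,\Delta_Z)$ form a log bounded family depending only on $\epsilon$ and $I$.*

Thus a single bounded family accounts for the families of [MS21] and [LMS22, Theorem 3] in all dimensions. Example 4.6 shows that the hypotheses and the group $G$ are needed. Stable degeneration gives a consequence for singularities that need not be K-semistable.

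**Theorem 2.** *Let $I\subset[0,1)\cap\mathbb Q$ be finite. Consider the klt singularities $(X,\Delta;x)$, of all dimensions, with coefficients in $I$ and with a torus action of complexity at most one fixing $x$. Their volume densities have no accumulation point other than $0$.*

For isolated singularities, Theorem 1 becomes a rigidity statement which needs no pinching assumption.

**Theorem 3.** *For every $\epsilon>0$ there is an $n_0$ with the following property. Let $n>n_0$, and let $L$ be a compact Sasaki–Einstein manifold of dimension $2n-1$ whose Sasakian automorphism group contains an $(n-1)$-torus. If $\operatorname{vol}(L)\ge\epsilon\operatorname{vol}(S^{2n-1})$, then $L$ has constant curvature.*

To prove Theorem 1, we read $n+\log\theta$ as the entropy of a probability measure on a convex cone. The invariant divisors give nonnegative linear forms on this cone, and K-semistability bounds their means by one. This forces the measure to have bounded relative entropy with respect to a product of exponential distributions. The sunflower lemma then shows that all the combinatorial data live on boundedly many coordinates. The theorem of Xu and Zhuang is used only after $\dim Z$ has been bounded.

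We do not prove Conjecture 1 for $c\ge2$. In arbitrary complexity we obtain the following weaker statement, which is again independent of the dimension.

**Theorem 4.** *Let $X$ be an affine klt variety with a torus action of complexity $c$ and a fixed point $x$. Then the smooth locus of $X$ contains an orbit of dimension at most*
$$c+17(c+1)\log\frac1{\theta(X;x)}.$$

Its proof, in Section 5, rests on a smoothness criterion whose constant depends only on $c$.

## 2. Preliminaries

This section collects the known results that we use. We work over $\mathbb C$. Torus actions are effective and preserve the boundary. We write $A$ for the log discrepancy with respect to $(X,\Delta)$.

### 2.1. Normalized volume

The normalized volume of a klt singularity is the infimum of $A(v)^n\operatorname{vol}(v)$ over the valuations $v$ centered at $x$.

**Theorem 2.1.** *The following statements hold.*

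1. *We have $0<\theta\le1$. The density is invariant under étale maps and lower semicontinuous in the point. It does not increase on taking the product with $\mathbb A^1$* [Li18, Liu18, LX19, BL21].
2. *A crepant Galois cover of germs with group $G$ multiplies the density by $|G|$* [XZ21].
3. *There is a minimizing valuation, unique up to scaling. It degenerates the singularity to a K-semistable one of the same density, whose coefficients are $\mathbb N$-linear combinations of those of $\Delta$. If a torus acts on the affine variety $X$ and fixes $x$, this degeneration is the central fibre of an equivariant flat family over $\mathbb A^1$ whose other fibres are $X$* [LX18, XZ21, XZ22].
4. *Fix $n$, $\epsilon>0$ and a finite set $I\subset[0,1)\cap\mathbb Q$. The $n$-dimensional K-semistable singularities with coefficients in $I$ and $\theta\ge\epsilon$ are log bounded, and they have finitely many densities* [XZ24].

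### 2.2. K-semistable singularities

Let $(X,\Delta;x)$ be a log Fano cone for a torus $\mathbb T$ with character lattice $M$ and dual lattice $N$. Write $X=\operatorname{Spec}R$ with $R=\bigoplus_{u\in M}R_u$. Let $\omega\subset M_{\mathbb R}$ be the weight cone and $\sigma=\omega^\vee$. Each element of $\sigma$ defines a valuation.

The singularity is *K-semistable* if some $\xi$ in the interior of $\sigma$ minimizes the normalized volume (see [LX18]). We always normalize so that $A(\xi)=n$. Then
$$\dim\bigoplus_{\xi(u)\le t}R_u\ \sim\ \theta\,t^n/n!.$$

Any two $\mathbb T$-invariant valuations have a common adapted homogeneous basis of $R$. For $t>0$, let $\mathbf P_t$ be the probability measure on such a basis which gives $f$ a mass proportional to $e^{-\xi(f)/t}$. Write $\mathbf E_t$ for its expectation, and put
$$S(w):=\lim_{t\to\infty}\tfrac1t\mathbf E_t[w],\qquad d(w,w'):=\limsup_{t\to\infty}\tfrac1t\mathbf E_t|w-w'|.$$
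Here $S$ is the usual $S$-invariant, normalized by $S(\xi)=n$.

**Theorem 2.2** ([LX18, XZ21]). *If $(X,\Delta;\xi)$ is K-semistable, then $S(w)\le A(w)$ for every $\mathbb T$-invariant quasi-monomial valuation $w$ centered on $X$. Equality holds for $w\in\sigma$.*

### 2.3. 𝕋-varieties of complexity one

We follow [AH06, PS11, LS13] and [LMS22, Section 5]. A log Fano cone of complexity one is given by a polyhedral divisor $\mathcal D=\sum_z\mathcal D_z\cdot z$ on $\mathbb P^1$ with tail cone $\sigma$. For $u\in\omega$ we put $\mathcal D_z(u)=\min_{v\in\mathcal D_z}\langle v,u\rangle$. Then $R_u=H^0(\mathbb P^1,\lfloor\mathcal D(u)\rfloor)\chi^u$.

There are two kinds of invariant prime divisors.

- A *horizontal* divisor $D_\rho$ corresponds to a ray $\rho$ of $\sigma$ not meeting $\sum_z\mathcal D_z$. The order of $g\chi^u$ along it is $\langle n_\rho,u\rangle$, where $n_\rho$ is the primitive generator of $\rho$.
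- A *vertical* divisor $D_{z,v}$ corresponds to a vertex $v$ of $\mathcal D_z$. The order of $g\chi^u$ along it is $\mu(v)(\langle v,u\rangle+\operatorname{ord}_zg)$, where $\mu(v)$ is the least positive integer with $\mu(v)v\in N$.

The cone $\sigma$ is generated by these $n_\rho$ and by the sums $\sum_zv_z$, where each $v_z$ is a vertex of $\mathcal D_z$. For such a sum,
$$A\Big(\sum_zv_z\Big)=2-\sum_z\Big(1-\frac{A(D_{z,v_z})}{\mu(v_z)}\Big).\tag{2.1}$$

Call a point $z$ *trivial* if $\mathcal D_z$ has a single vertex $v$, this vertex lies in $N$, and $D_{z,v}$ is not a component of $\Delta$. If at most two points are nontrivial, then $(X,\Delta)$ is toric.

### 2.4. Entropy

We write $h$ for differential entropy, $H$ for discrete entropy and $\operatorname{KL}$ for relative entropy. The first three facts below are standard [CT06]. For the fourth, see [LV07].

- **(E1)** Entropy is subadditive in the coordinates and does not increase under conditioning. If $Y\ge0$, then $h(Y)\le1+\log\mathbf EY\le\mathbf EY$.
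- **(E2)** For a discrete variable $U$ we have $h(Y)\le H(U)+h(Y\mid U)$. If $U$ is $\mathbb N$-valued, then $H(U)$ is bounded in terms of $\mathbf EU$.
- **(E3)** For any event $B$ we have $\mathbf P(B)\log\frac1{\mathbf Q(B)}\le\operatorname{KL}(\mathbf P\|\mathbf Q)+\log2$.
- **(E4)** Linear images of log-concave measures are log-concave. A real log-concave variable $Y$ has density at most $(\operatorname{Var}Y)^{-1/2}$, and $\mathbf EY^2$ is at most a universal multiple of $(\mathbf E|Y|)^2$.

We also use the sunflower lemma [ER60]. It says that a large enough family of sets of bounded size contains $k$ sets whose pairwise intersections all coincide.

## 3. One-dimensional orbits

In this section $(X,\Delta;\xi)$ is K-semistable, of arbitrary complexity, with density $\theta$. We prove two estimates that do not involve the dimension.

For $p\in X$ with stabilizer $\mathbb T_p$, Luna's theorem gives an affine $\mathbb T_p$-invariant slice $W\ni p$ such that $\mathbb T\times^{\mathbb T_p}W\to X$ is étale. Let $\theta_W$ be the density of $(W,\Delta|_W)$ at $p$. By Theorem 2.1(1), we have $\theta\le\theta_W\le1$.

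The first estimate is the volume comparison of Fujita and Liu [Fuj18, Liu18], written for a possibly irrational $\xi$. The proof is an adaptation of theirs.

**Proposition 3.1.** *Suppose that the orbit of $p$ is one-dimensional. Let $u$ generate the group of characters trivial on $\mathbb T_p$, with $\lambda:=\xi(u)>0$. Then $\lambda\theta\le\theta_W$.*

*Proof.* The case $n=1$ is immediate, so let $n\ge2$. Let $v$ be the minimizer on $W$ at $p$, scaled so that $A(v)=n-1$. Then $\operatorname{vol}(v)=\theta_W$. By uniqueness, $v$ is $\mathbb T_p$-invariant. It therefore induces a $\mathbb T$-invariant valuation $w$ on $X$, with $A(w)=n-1$ and $w(f)=v(f|_W)$ for homogeneous $f$.

Put $V_s=\bigoplus_{s-\lambda<\xi(u')\le s}R_{u'}$ and $N_s=\dim V_s$. The weights occurring in $V_s$ have distinct restrictions to $\mathbb T_p$. So $V_s$ embeds in $\mathcal O_{W,p}$, compatibly with the valuations. The ideal $\{v\ge a\}$ has colength $\theta_Wa^{n-1}/(n-1)!+o(a^{n-1})$. Hence the sum of $w$ over an adapted basis of $V_s$ is at least
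$$(1-o(1))\,\frac{n-1}{n}\,N_s\Big(\frac{(n-1)!\,N_s}{\theta_W}\Big)^{1/(n-1)}-o(s^n).$$

The main term is convex in $N_s$. Let $s$ run through $\lambda\mathbb N$. On ranges $[s,(1+\delta)s]$, with $s\to\infty$ and then $\delta\to0$, the average of $N_s$ is asymptotic to $\lambda\theta s^{n-1}/(n-1)!$. Jensen's inequality gives
$$S(w)\ge\frac{n-1}n\Big(\frac{\lambda\theta}{\theta_W}\Big)^{1/(n-1)}S(\xi)=(n-1)\Big(\frac{\lambda\theta}{\theta_W}\Big)^{1/(n-1)}.$$
The claim follows from Theorem 2.2. ∎

**Lemma 3.2.** *Let $w,w'$ be invariant quasi-monomial valuations centered on $X$, and let $y\in R$ be homogeneous and nonconstant. Then*
$$|w(y)-w'(y)|\le4\,\xi(y)\,d(w,w').$$

*Proof.* Assume that $a:=w'(y)-w(y)>0$. Put $\lambda=\xi(y)$ and take any $d>d(w,w')$.

The number of basis elements of $R_u$ with $w'-w\ge b$ equals the largest dimension of a subspace of $R_u$ on whose nonzero elements $w'-w\ge b$. Multiplying such subspaces by $y^k$ gives
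$$\mathbf P_t(w'-w\ge b+ka)\ge e^{-k\lambda/t}\,\mathbf P_t(w'-w\ge b).$$
For $b=-2dt$ and large $t$, the last probability is at least $1/2$. Integrating the tail and letting $t\to\infty$, we obtain $d\ge\frac a{2\lambda}e^{-2\lambda d/a}$. This forces $\lambda d/a\ge1/4$. ∎

**Corollary 3.3.** *If $f,f'\in\sigma$ and $0\ne f-f'\in N$, then $d(f,f')\ge\theta/4$.*

*Proof.* Choose an extremal ray of $\omega$, with primitive generator $u$, such that $|\langle f-f',u\rangle|\ge1$. The subring of $R$ supported on this ray is also a quotient of $R$. It defines a subvariety whose general orbits are one-dimensional, with character a positive multiple of $u$. Proposition 3.1 gives $\xi(u)\le1/\theta$. Now apply Lemma 3.2 to a function whose weight lies on the ray. ∎

## 4. Uniform boundedness for K-semistable 𝕋-singularities of complexity one

In this section we prove Theorems 1, 2 and 3. Let $(X,\Delta;\xi)$ be as in Conjecture 1, with $c\le1$. *Bounded* means bounded in terms of $\epsilon$ and $\eta$ only, and $C$ denotes such a bound, which may change from line to line.

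If the pair is toric, we use the torus of dimension $n$. Otherwise it is given by a polyhedral divisor with at least three nontrivial points.

### 4.1. A distinguished point of the quotient

Assume that the pair is not toric. Let $\mathbf E$ be the expectation for the probability measure $\theta^{-1}e^{-\xi(u)}\deg\mathcal D(u)\,du$ on $\omega$. This is the limit law of the rescaled weights under $\mathbf P_t$. For a vertex $v$ of $\mathcal D_z$, put
$$\varphi_{z,v}(u)=\langle v,u\rangle-\mathcal D_z(u)\ge0.$$

Apply the equality in Theorem 2.2 to $\sum_zv_z$, and use (2.1). Changing one vertex at a time, we see that
$$b_z:=1-\frac{A(D_{z,v})}{\mu(v)}+\mathbf E\varphi_{z,v}$$
does not depend on $v$. We also obtain
$$\sum_zb_z+\mathbf E\deg\mathcal D(u)=2,\qquad 0\le\mathbf E\varphi_{z,v}\le b_z.\tag{4.1}$$
Let $z_0$ be a point at which $b_z$ is largest, and put $\gamma=\frac12\min\{\eta,\epsilon/8\}$.

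**Lemma 4.1.** *There are at most $1/\gamma$ nontrivial points. For $z\ne z_0$ and every vertex $v$ of $\mathcal D_z$,*
$$\mu(v)\le1/\gamma\qquad\text{and}\qquad\mu(v)\,\mathbf E\varphi_{z,v}\le1-\gamma.$$

*Proof.* We first show that $b_z\ge2\gamma$ at every nontrivial point. This is clear if a vertex has $\mu(v)\ge2$, or if it gives a component of $\Delta$. Otherwise $\mathcal D_z$ has two lattice vertices $v\ne v'$. Write $v-v'$ as a difference of two elements of $\sigma$. Corollary 3.3 gives
$$\epsilon/4\le\mathbf E|\langle v-v',u\rangle|\le\mathbf E\varphi_{z,v}+\mathbf E\varphi_{z,v'}\le2b_z.$$
The first assertion now follows from (4.1).

Let $z\ne z_0$. There is a nontrivial point other than $z$ and $z_0$. Hence $2b_z+2\gamma\le2$, that is, $b_z\le1-\gamma$. Therefore
$$0\le\mu(v)\mathbf E\varphi_{z,v}=A(D_{z,v})-\mu(v)(1-b_z)\le1-\mu(v)\gamma,$$
which gives both inequalities. ∎

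### 4.2. The entropy estimate

We use the description of the volume by convex cones (compare [MSY08, LX18]).

**Construction 4.2.** In the toric case, put $\hat N=N$ and $\Sigma=\omega$. In the non-toric case, put $\hat N=N\times\mathbb Z$ and
$$\Sigma=\{(u,s)\in\omega\times\mathbb R:\ \alpha\ge0,\ \alpha'\ge0\},$$
where
$$\alpha=\mathcal D_{z_0}(u)+s,\qquad\alpha'=\sum_{z\ne z_0}\mathcal D_z(u)-s.$$
In both cases $\Sigma$ is a pointed $n$-dimensional cone, and $\int_\Sigma e^{-\xi}=\theta$. Let $\mathbf P$ be the log-concave probability measure with density $\theta^{-1}e^{-\xi}$ on $\Sigma$. It extends the expectation $\mathbf E$ above, and its entropy is $n+\log\theta$.

We single out three types of linear forms in $\hat N$. Only the first type occurs in the toric case.

*Type I.* These are the forms $n_\rho$ of the horizontal divisors, and the forms $\mu(v)(v,1)$ for the vertices $v$ of $\mathcal D_{z_0}$. In the toric case every invariant divisor counts as horizontal. Such a form $e$ is nonnegative on $\Sigma$. If $D$ is its divisor, Theorem 2.2 gives
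$$\mathbf Ee=S(\operatorname{ord}_D)\le A(D)\le1.\tag{4.2}$$

*Type II.* For each nontrivial $z\ne z_0$, divide the vertices of $\mathcal D_z$ into *groups* according to the value of $\mu$. There are at most $\gamma^{-2}$ groups in total. In each group choose a base vertex $v^\circ$, and put $\psi=\mu(v^\circ)\varphi_{z,v^\circ}$. The forms of the group are $f=\mu(v)(v-v^\circ,0)$, where $v$ is any other vertex of the group. By Lemma 4.1,
$$\psi\ge0,\qquad\mathbf E\psi\le1,\qquad f+\psi\ge0,\qquad\mathbf E(f+\psi)\le1-\gamma.\tag{4.3}$$

*Type III.* Put $\ell=\lfloor1/\gamma\rfloor!$. These are the forms $\ell\,(\sum_{z\ne z_0}v_z,-1)$, where $v_z$ is a base vertex if $z$ is nontrivial, and is the unique vertex otherwise. Their number is bounded. Each equals $\ell(\alpha'+\sum_{z\ne z_0}\varphi_{z,v_z})$ on $\Sigma$. So it is nonnegative, and its mean is at most $2\ell$ by (4.1).

The cone $\Sigma$ is cut out by the forms of type I and the forms $(\sum_{z\ne z_0}v_z,-1)$ with arbitrary vertices $v_z$. The latter are combinations of forms of types II and III. Since $\Sigma$ is pointed, we may choose a basis $e_1,\dots,e_n$ of $\hat N_{\mathbb Q}$ among the forms of the three types. We fix a type for each $e_j$, and let $q$ be the index of $\bigoplus\mathbb Ze_j$ in $\hat N$.

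Let $\mathbf Q$ be the probability measure under which the $e_j$ are independent, with the following laws. If $e_j$ has type I, its density is $e^{-t}$ on $t\ge0$. Otherwise its density is $\frac12e^{-|t|}$.

**Proposition 4.3.** *The following quantities are bounded: the index $q$, the number of $e_j$ not of type I, the sum $\sum_{e_j\text{ of type I}}(1-\mathbf Ee_j)$, and $\operatorname{KL}(\mathbf P\|\mathbf Q)$.*

*Proof.* Under $\mathbf P$, the vector $e=(e_1,\dots,e_n)$ has entropy $h(e)=n+\log\theta+\log q$.

Let $U$ be the collection of the integers $\lfloor2\psi/\gamma\rfloor$, one for each group. By (4.3) and (E2), $H(U)$ is bounded. For $e_j$ of type II, put
$$e_j'=e_j+\tfrac\gamma2\big(\lfloor2\psi/\gamma\rfloor+1\big),$$
where $\psi$ belongs to the group of $e_j$. Then $e_j'\ge0$ and $\mathbf Ee_j'\le1-\gamma/2$. For the other indices put $e_j'=e_j$.

Given $U$, the vector $e'$ is a translate of $e$. So (E1) and (E2) give
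$$n+\log\theta+\log q\ \le\ H(U)+h(e'\mid U)\ \le\ H(U)+\sum_j\mathbf Ee_j'.$$
If $k$ of the $e_j$ have type II, it follows that
$$\log q+\sum_{\text{type I}}(1-\mathbf Ee_j)+\frac{\gamma k}2\le C.$$
All terms on the left are nonnegative, by (4.2). This proves the first three bounds. Finally,
$$\operatorname{KL}(\mathbf P\|\mathbf Q)=\sum_{\text{type I}}\mathbf Ee_j+\sum_{\text{other }j}(\mathbf E|e_j|+\log2)-h(e)\le C.\qquad∎$$

By (E3), we obtain the following principle:

> $(\ast)$ An event of small $\mathbf Q$-probability has small $\mathbf P$-probability, uniformly in terms of $\epsilon$ and $\eta$.

The *support* of a form $f=\sum c_je_j$ is the set $\{j:c_j\ne0\}$. We write $\|f\|^2=\sum c_j^2$.

**Lemma 4.4.** *For every $\delta>0$ there is a $\kappa>0$, depending only on $\delta,\epsilon,\eta$, such that $\mathbf P(|f|<\kappa\|f\|)\le\delta$ for every form $f\ne0$. In particular, $\|f\|\le C\,\mathbf E|f|$. The forms of types I, II and III have bounded coefficients and supports of bounded size.*

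*Proof.* Under $\mathbf Q$, the form $f$ is log-concave with variance at least $\|f\|^2$. By (E4), $\mathbf Q(|f|<\kappa\|f\|)\le2\kappa$. The first two assertions follow from $(\ast)$.

A form of one of the three types has $\mathbf E|f|\le2\ell$, and its coefficients lie in $\frac1q\mathbb Z$. This gives the last assertion. ∎

### 4.3. Bounding the combinatorial data

Each form involves boundedly many coordinates. We now show that there are also boundedly many forms, apart from the basis itself.

**Proposition 4.5.** *The number of forms of type II is bounded. So is the number of forms of type I outside the basis.*

*Proof.* Fix a small $\delta>0$, to be chosen in terms of $\epsilon$ and $\eta$. Suppose that one of the two numbers is very large.

By Lemma 4.4, each support carries boundedly many of our forms. We apply the sunflower lemma to the supports, and then the pigeonhole principle. This produces a large number $k$ of distinct forms $f_i=f_0+g_i$, $1\le i\le k$, with the following properties:

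- either all $f_i$ have type I and lie outside the basis, or all have type II and belong to one group;
- the supports of $f_0,g_1,\dots,g_k$ are pairwise disjoint, and every $g_i$ is nonzero;
- the $f_i$ are congruent to each other modulo $\bigoplus\mathbb Ze_j$.

The last two properties show that each $g_i$ has integer coefficients. By Proposition 4.3, after discarding at most $C/\delta$ of the forms, every $e_j$ occurring in some $g_i$ has type I and $\mathbf Ee_j\ge1-\delta$.

Put $F=f_0$ in type I, and $F=f_0+\psi$ in type II. Then $\mathbf E|F|\le C$, and
$$F+g_i\ge0\quad\text{on }\Sigma\quad\text{for all }i.\tag{4.4}$$

By (4.4) and Markov's inequality, the event that all $g_i\ge-2C$ has $\mathbf P$-probability at least $1/2$. Under $\mathbf Q$ the $g_i$ are independent. If $g_i$ has a negative coefficient, then $\mathbf Q(g_i<-2C)$ is bounded away from zero. So by $(\ast)$ only boundedly many $g_i$ have a negative coefficient, and we discard those. The remaining ones satisfy $g_i\ge0$ on $\Sigma$ and $\mathbf Eg_i\ge1-\delta$.

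Put $g=\min_ig_i$. By independence, $\mathbf Q(g>\delta)\to0$ uniformly as $k\to\infty$. By $(\ast)$, the same holds for $\mathbf P(g>\delta)$. Since $\mathbf Eg_1^2$ is bounded by (E4), the Cauchy–Schwarz inequality gives $\mathbf Eg\le2\delta$ for large $k$. By (4.4), the negative part of $F$ then has mean at most $2\delta$.

In type II we obtain $\mathbf E(f_i+\psi)\ge1-3\delta$. This contradicts (4.3) if $3\delta<\gamma$.

In type I, (4.2) gives $\mathbf Ef_0\le1-\mathbf Eg_i\le\delta$. Hence $\mathbf E|f_0|\le5\delta$. The coefficients of $f_0$ lie in $\frac1q\mathbb Z$, so for small $\delta$ Lemma 4.4 forces $f_0=0$. Thus $f_i=g_i$ is a sum of basis elements, each of mean at least $1-\delta>1/2$. As $\mathbf Ef_i\le1$, the form $f_i$ is itself a basis element. This is a contradiction. ∎

**Lemma 4.6.** *In the non-toric case, $\mathcal D_{z_0}$ has boundedly many vertices.*

*Proof.* By Proposition 4.5, the function $\alpha'$ is the minimum of boundedly many forms $(\sum_{z\ne z_0}v_z,-1)$. Each of them is nonnegative on $\Sigma$ and has norm at least $1/(\ell q)$. By Lemma 4.4, there is a $\kappa>0$, depending only on $\epsilon$ and $\eta$, with $\mathbf P(\alpha'\ge\kappa)\ge1/2$.

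Given $u$, both $\alpha$ and $\alpha'$ are uniformly distributed on $[0,\deg\mathcal D(u)]$. Hence $\mathbf P(\alpha\ge\kappa)\ge1/2$ as well.

Suppose that $k$ basis elements come from vertices of $\mathcal D_{z_0}$. Each of them is at least $\alpha$ on $\Sigma$. The event that all of them are at least $\kappa$ therefore has $\mathbf P$-probability at least $1/2$. Its $\mathbf Q$-probability is $e^{-k\kappa}$, so $k$ is bounded by $(\ast)$. The number of the other vertices is bounded by Proposition 4.5. ∎

### 4.4. Splitting off an affine space

*Proof of Theorem 1.* Let $J_0$ be the union of the supports of the following forms:

- all forms of types II and III;
- the forms of type I that lie outside the basis or come from $\mathcal D_{z_0}$;
- the forms of type I whose divisor is a component of $\Delta$.

A form of the last kind has mean at most $1-\eta$, by (4.2). So $J_0$ has bounded size, by Propositions 4.3 and 4.5 and Lemmas 4.4 and 4.6. Let $J$ be its complement in $\{1,\dots,n\}$. For $j\in J$, the form $e_j$ lies in $N$ and belongs to a horizontal divisor $D_j$ which is not a component of $\Delta$.

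We claim that $D_j$ is $\mathbb Q$-Cartier. Consider the dual basis vector $e_j^*$, and let $u_j\in M_{\mathbb Q}$ be its $M$-component. All our forms other than $e_j$ vanish on $e_j^*$. In the toric case, this says that $\operatorname{div}\chi^{ku_j}=kD_j$ for divisible $k$. In the non-toric case, it says three things:

- $u_j$ is constant on the vertices of each $\mathcal D_z$;
- $\deg\mathcal D(u_j)=0$;
- $\langle n_\rho,u_j\rangle=0$ for the horizontal divisors other than $D_j$.

So $\mathcal D(ku_j)$ is principal for divisible $k$. In both cases we obtain $y_j\in R_{ku_j}$ with $\operatorname{div}y_j=kD_j$.

Let $\tilde X=\operatorname{Spec}\tilde R$ be the normalization of $X$ in the field obtained by adjoining the roots $x_j=y_j^{1/k}$ for $j\in J$. The cover $\tilde X\to X$ is Galois with abelian group $G$, and it is étale in codimension one. The torus action lifts after an isogeny, and $\tilde X$ with the pulled back boundary is a log Fano cone. By Theorem 2.1(2), its density is $|G|\theta$ and is computed by $\xi$. In particular, $|G|\le1/\epsilon$.

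The valuation $\operatorname{ord}_{D_j}$ is trivial on invariant rational functions, and hence on their algebraic extensions. So a homogeneous $f\in\tilde R$ of weight $u$ has order $\langle e_j,u\rangle\in\mathbb N$ along every prime divisor over $D_j$. By normality,
$$f\Big/\prod_{j\in J}x_j^{\langle e_j,u\rangle}\ \in\ \tilde R.$$
Let $R'\subset\tilde R$ be the subring on whose weights all $e_j$ with $j\in J$ vanish. We conclude that $\tilde R=R'[x_j:j\in J]$ is a polynomial ring over $R'$. Thus
$$\tilde X=Z\times\mathbb A^J,\qquad Z=\operatorname{Spec}R',\qquad\dim Z=|J_0|.$$

The boundary of $\tilde X$ is invariant under scaling each $x_j$, and it does not contain $\{x_j=0\}$. It is therefore of the form $\Delta_Z\times\mathbb A^J$.

On $\tilde X$ we have $1/\xi(x_j)=S(e_j)=A(e_j)=1$. Hence $\xi|_Z$ has log discrepancy $\dim Z$ and volume $|G|\theta$. By Theorem 2.1(1), the density of $(Z,\Delta_Z)$ is at least $|G|\theta$. So $\xi|_Z$ is a minimizer, and $(Z,\Delta_Z)$ is K-semistable with
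$$\theta(Z,\Delta_Z)=|G|\,\theta(X,\Delta)\ge\epsilon.\tag{4.5}$$
The last assertion follows from Theorem 2.1(4), applied in the boundedly many possible dimensions of $Z$. ∎

*Proof of Theorem 2.* Fix $\epsilon>0$ and suppose that $\theta(X,\Delta;x)\ge\epsilon$. By Theorem 2.1(3), we may assume that the singularity is K-semistable. This does not increase the complexity, and it replaces $I$ by a finite set depending only on $I$. By (4.5), the density is $\theta(Z,\Delta_Z)/|G|$. The numerator takes finitely many values by Theorem 2.1(4), and $|G|\le1/\epsilon$. ∎

*Proof of Theorem 3.* The Reeb field is central, so we may enlarge the torus to contain it. The cone $X$ over $L$ is then a K-semistable singularity of complexity at most one, with density $\operatorname{vol}(L)/\operatorname{vol}(S^{2n-1})$ [MSY08, CS18, LX18].

For large $n$, Theorem 1 gives a cover $Z\times\mathbb A^m\to X$ with $m\ge1$. By purity, it is étale away from the vertex. So $Z\times\mathbb A^m$ has at most an isolated singularity, which forces $Z$ to be smooth. The corresponding finite cover of $L$ has the volume of the round sphere. It is round by the equality case of Bishop's inequality. ∎

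**Example 4.6.** The following examples show that each ingredient of Theorem 1 is needed.

1. *The group.* The quotient $\mathbb A^n/\{\pm1\}$ is toric and has density $1/2$. It has no affine factor.
2. *The bound on the complexity.* The $n$-dimensional ordinary double point is K-semistable, with density $2(1-1/n)^n$. These densities accumulate at $2/e$. So Theorems 1 and 2 both fail for hypersurfaces.
3. *The bound on the coefficients.* For $n\ge2$, the toric pair $(\mathbb A^n,\frac1n\sum_i\{x_i=0\})$ has density $(1-1/n)^n\ge1/4$. It has no affine factor without boundary.
4. *K-semistability.* For $k\ge5$, the hypersurface $\{xy=z^2+w_1\cdots w_k\}$ has complexity one. It degenerates to $\{xy=z^2\}\times\mathbb A^k$, so its density is at least $1/2$ by [BL21]. It is smooth in codimension two, so it has no nontrivial cover that is étale in codimension one. Its singular locus is the union of the coordinate subspaces of codimension two in $\mathbb A^k$, so it has no affine factor.

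## 5. 𝕋-singularities of higher complexity

In this section we prove Theorem 4. There is no boundary. We fix $c$ and put $\tau=\frac1{16(c+1)}$.

**Proposition 5.1.** *Let $(X;\xi)$ be K-semistable of complexity at most $c$. Let $y_1,\dots,y_r$ be homogeneous functions whose only common zero is the vertex, and suppose that none lies in the radical of the ideal generated by the others. If $\xi(y_i)\le1+\tau$ for all $i$, then $X$ is smooth.*

*Proof.* For a set $K$ of indices, put $\mathfrak a_K=(y_i:i\in K)$. We first prove the following claim, by induction on $k=|K|\le c+1$.

*Claim.* Every component $V$ of the zero set of $\mathfrak a_K$ has codimension $k$. The $y_i$ with $i\in K$ form a regular system of parameters of $\mathcal O_{X,V}$, and the other $y_j$ are units there.

The case $k=0$ is clear. For $k\ge1$, the statement on the codimension follows from the case $k-1$. Since $R$ is Cohen–Macaulay, it is then free over $\mathbb C[y_i:i\in K]$. In a homogeneous basis compatible with this structure, the exponent of $y_i$ has normalized mean $1/\xi(y_i)$. So every invariant divisorial valuation $w$ satisfies
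$$A(w)\ge S(w)\ge w(\mathfrak a_K)\,\frac k{1+\tau}.$$
Hence $\operatorname{lct}(\mathfrak a_K)\ge k-k\tau\ge k-\frac1{16}$.

We now argue as in [Kol92, Theorem 18.22]. Localize at $V$ and cut by $k-1$ general members of $\mathfrak a_K$. By adjunction, each successive section is klt. The last one is the spectrum of a discrete valuation ring, on which $\mathfrak a_K$ has threshold greater than $1/2$. So $\mathfrak a_K$ is the maximal ideal of $\mathcal O_{X,V}$, and this ring is regular.

Let $w$ and $w'$ be the orders of vanishing along two components. Both have log discrepancy $k$, and both dominate the $\mathfrak a_K$-adic order. Since $|w-w'|=w+w'-2\min\{w,w'\}$, Theorem 2.2 gives
$$d(w,w')\le2k-\frac{2k}{1+\tau}\le\frac18.$$
By Lemma 3.2, we have $|w(y_j)-w'(y_j)|<1$ for every $j$. So $y_j$ vanishes either on all components or on none. For $j\notin K$, the first alternative is excluded by hypothesis. This proves the claim.

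The map $\pi=(y_1,\dots,y_r)\colon X\to\mathbb A^r$ is finite, so $r\ge n$. Let $c'\le c$ be the complexity of $X$. The lattice $\Lambda\subset\mathbb Z^r$ of relations among the weights of the $y_i$ has rank $r-n+c'$.

Suppose that $r>n$. Then $\Lambda\to\mathbb Z^K$ has full rank for some $K$ with $|K|=c'+1$. By the claim, the lexicographic valuation with respect to $(y_i)_{i\in K}$ at a component $V$ has rational rank $c'+1$ on $\mathbb C(X)^{\mathbb T}$. But this field has transcendence degree $c'$. Hence $r=n$.

Suppose that $\{g=0\}\subset\mathbb A^n$ is a component of the branch divisor of $\pi$. The polynomial $g$ is $M$-homogeneous of nonzero weight, so its Newton polytope has dimension at most $c'$. If we set to zero a variable occurring in $g$, then either $g$ becomes zero or this dimension drops. So $g\in(y_i:i\in K)$ for some $K$ with $|K|\le c'+1$. By the claim, however, $\pi$ is étale over the generic point of $\{y_i=0:i\in K\}$. This is a contradiction.

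Thus $\pi$ has no branch divisor. By purity it is étale, and $X$ is smooth. ∎

*Proof of Theorem 4.* Let $o(X)$ be the least dimension of an orbit in the smooth locus. We argue by induction on $\dim X$.

We first reduce to the K-semistable case. Let $X_0$ be the degeneration in Theorem 2.1(3). It carries the torus generated by $\mathbb T$ and its Reeb vector. Suppose that a subtorus of $\mathbb T$ fixes a smooth point of $X_0$. Its fixed locus in the total space is smooth over $\mathbb A^1$ at that point, so it also fixes a smooth point of $X$. Hence $o(X)\le o(X_0)$. We may therefore assume that $X$ is K-semistable. We may also assume that $X$ is singular, since otherwise $o(X)=0$.

Let $p$ be a point with one-dimensional orbit, and let $W$ be a slice at $p$. The torus $\mathbb T_p^\circ$ acts on $W$ with complexity at most $c$. Let $W_0$ be the K-semistable degeneration of $(W;p)$. Then
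$$o(X)\le o(W)+1\le o(W_0)+1.$$

*Case 1: for some $p$, the Reeb vector of $W_0$ does not lie in the Lie algebra of $\mathbb T_p^\circ$.* Then $W_0$ has complexity at most $c-1$ and density at least $\theta$. The bound follows by induction.

Assume from now on that Case 1 does not occur. For each $p$, some one-parameter subgroup $f$ of $\mathbb T_p^\circ$ then acts with positive weights on the cotangent space of $W$ at $p$. It follows that $f\in\sigma$. Its fixed locus $\operatorname{Spec}R^f$ is normal and irreducible, and contains the orbit of $p$ as an open subset. Hence $R^f=\mathbb C[y_p]$. The weight of $y_p$ spans an extremal ray of $\omega$, and it generates the characters trivial on $\mathbb T_p$.

*Case 2: for some $p$, we have $\xi(y_p)>1+\tau$.* By Proposition 3.1, the density of $W_0$ is at least $(1+\tau)\theta$. Since $17(c+1)\log(1+\tau)\ge1$, the bound again follows by induction.

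Suppose that neither case occurs. Each one-dimensional orbit gives a function $y_p$, which is nonzero on that orbit and vanishes on the others. There are finitely many of these functions. Their only common zero is the vertex, because the closure of any other orbit contains a one-dimensional orbit. Proposition 5.1 then shows that $X$ is smooth, contrary to our assumption. ∎
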